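\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=30mm,right=30mm,top=35mm,bottom=35mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}
\def\L{\mathcal{L}}

\begin{document}

\begin{center}
{\LARGE Optimality of inverse square L\'evy walks\\[1mm] for foraging in dimension two and higher}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\noindent{\bf Abstract.} The L\'evy flight foraging hypothesis is decided for the standard model of a search for
revisitable, Poisson distributed targets in dimension $d\ge2$. Uniformly in the target density, the most efficient power
law of flight lengths tends to the inverse square law, as the restart distance and the minimal flight length become
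small compared to the detection radius. The maximal gain is computed up to constant factors. It stays bounded at low
density, and it is exceeded by walks with two length scales. Part of the proof uses a nonlocal operator whose jumps are
restricted to segments avoiding the target.
\vskip 1cm

\section{Introduction}

The L\'evy flight foraging hypothesis \cite{V99} asserts that a searcher for sparse targets, which can be revisited,
does best with an inverse square distribution of flight lengths. In more than one dimension this claim has been disputed
\cite{LTBV,Comment,Reply}, and a proof has been missing \cite{Shell}. One of our estimates uses an operator like that of Aceves-S\'anchez and
Schmeiser \cite{AS}. When flights are stopped at their first contact with the boundary of a nonconvex domain, the
governing operator consists of jumps along segments inside the domain and of a killing term. The complement of a target
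is such a domain. Our main result determines the mean search length up to constant factors and, as a consequence, the
optimal exponent.

Let $d\ge2$, let $B_r\subset\R^d$ be the closed ball with center $0$ and radius $r$, and $B=B_1$. The targets are
$B$ and the balls $y+B$, where $y$ runs through a Poisson process with intensity $1/\lambda$, $\lambda\ge1$. Thus the
detection radius is the unit of length, and $\lambda$ is proportional to the mean free path. The searcher has just visited
$B$ and restarts at a point $X_0$ with
$$
 |X_0|=1+\delta\,,\qquad 0<\delta\le1\,.
$$
It follows the polygonal path through the points $X_k=X_0+S_k$, $S_k=w_1+\dots+w_k$. The flights $w_j$ are
independent of the targets and are independent copies of $w=\ell\theta$, where $\theta$ is uniformly distributed on the
unit sphere and independent of the length $\ell\in(0,\infty)$. We denote by $L$ the length of the path up to its first
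contact with a target, $B$ included. A contact may occur in the middle of a flight. The \emph{search efficiency} is $1/\E L$,
where the expectation is over the flights and the targets. For the L\'evy walks
\begin{equation}\label{pareto}
 \P(\ell>r)=\min\{1,(s/r)^\alpha\}\,,\qquad \alpha>0\,,\quad 0<s\le1\,,
\end{equation}
we write $L=L_\alpha$. The inverse square law is the case $\alpha=1$. The notation $a\asymp b$ means $cb\le a\le Cb$
with positive constants which, unless stated otherwise, depend only on $d$.

\begin{theorem}\label{thm1}
Let $d\ge2$, $\lambda\ge1$, $s,\delta\in(0,1]$, and $\sigma=\max\{s,\delta\}$.

\smallskip\noindent
(i) With $I_\alpha=s^{1-\alpha}+\int_s^1t^{-\alpha}dt$ and $J_\alpha=1+\int_1^\lambda t^{-\alpha}dt$,
$$
 \E L_\alpha\asymp\lambda\,\sigma^{\alpha/2}\Big(1+\frac{I_\alpha}{J_\alpha}\Big)\quad\mbox{for }0<\alpha\le\tfrac32\,,
 \qquad \E L_\alpha\ge c\,\lambda\,\sigma^{3/4}s^{-1/2}\quad\mbox{for }\alpha\ge\tfrac32\,.
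$$
(ii) The optimal search length satisfies
$$
 \inf_{\alpha>0}\E L_\alpha\asymp\lambda\sqrt\sigma\,\Big(1+\frac{|\log\sigma|}{1+\log\lambda}\Big)\,.
$$
(iii) For every $K\ge1$ there are $\sigma_K\in(0,1)$ and $C_K$, depending only on $d$ and $K$, such that for $\sigma\le\sigma_K$
$$
 \E L_\alpha\le K\inf_{\alpha'>0}\E L_{\alpha'}\qquad\Longrightarrow\qquad|\alpha-1|\le\frac{C_K}{|\log\sigma|}\,.
$$
\end{theorem}

Theorem \ref{thm1} will be derived from a result for general flight length distributions. It involves the quantities
$$
 H(r)=\E\min\{\ell^2/r^2,1\}\,,\qquad m=\E\min\{\ell,\lambda\}\,,\qquad\gamma=\E\min\{\ell^2,\ell,\lambda\}\,,\qquad
 \Theta=\sqrt{H(1)/H(\delta)}\,.
$$

\begin{theorem}\label{thm2}
Assume that there are $\beta\in(0,d)$ and $c_*>0$ such that
\begin{equation}\label{hyp}
 H(R)\ge c_*(r/R)^\beta H(r)\qquad\mbox{for }1\le r\le R\,.
\end{equation}
Then, with constants depending only on $d,\beta,c_*$,
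\begin{equation}\label{main}
 \E L\asymp\lambda\,\frac m\gamma\,\Theta\,.
\end{equation}
\end{theorem}

\begin{remark}
Inequality \eqref{hyp} always holds with $\beta=2$, $c_*=1$. For $d\ge3$, formula \eqref{main} is therefore valid for
\emph{every} distribution of $\ell$, with constants depending only on $d$.
\end{remark}

\begin{remark}
For sparse targets, Theorem \ref{thm1} (i) says that the lower and upper limits of $\E L_\alpha/\lambda$ as
$\lambda\to\infty$ are comparable to
\begin{equation}\label{dilute}
 \sigma^{\alpha/2}\quad\mbox{for }\alpha\le1\,,\qquad\qquad\sigma^{\alpha/2}s^{1-\alpha}\quad\mbox{for }1\le\alpha\le\tfrac32\,.
\end{equation}
The best L\'evy walk gains a factor of order $\sigma^{-1/2}$ over almost straight motion (small $\alpha$). If
$s$ or $\delta$ is comparable to the detection radius, only a bounded factor can be gained.
\end{remark}

The model was introduced in \cite{V99}, where the optimality of $\alpha=1$ was supported by a mean field argument and by
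simulations. The one-dimensional problem was analyzed in \cite{B01} by means of the fractional Laplacian on an interval.
Levernier, Textor, B\'enichou, and Voituriez \cite{LTBV}, whose parametrization we follow, argued that for $d\ge2$ the
efficiency is proportional to the target density for every $\alpha$, and that the optimal exponent depends on $s$ and
$\delta$. Buldyrev et al.\ \cite{Comment} answered with a scaling argument which predicts the exponents in \eqref{dilute}
for $s\approx\delta\to0$; see also the reply \cite{Reply}. The closest earlier work is that of Caram\^es et al.\ \cite{Shell},
who replace the random targets by an absorbing outer sphere and who point out that a rigorous result for $d\ge2$ is lacking.
Theorem \ref{thm1} treats the random targets themselves. It confirms both the linear dependence on the density of
\cite{LTBV} and the exponents of \cite{Comment}, and it requires no relation between $s$, $\delta$, and $\lambda$.
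The rigorous results on L\'evy searches in \cite{GK,DGV,CGLT} concern other problems, in which targets are not detected
during a flight.

On $\Omega=\R^d\setminus B$ the generator of the walk stopped at $B$ is $\L-h$, with
\begin{equation}\label{op}
 \L\varphi(x)=\E\big[(\varphi(x+w)-\varphi(x))\one_{[x,x+w]\subset\Omega}\big]\,,\qquad
 h(x)=\P([x,x+w]\cap B\ne\emptyset)\,,
\end{equation}
where $[x,y]$ is the segment from $x$ to $y$. For \eqref{pareto} and $s\to0$, a multiple of $s^{-\alpha}(\L-h)$ formally
becomes the operator derived in \cite{AS} by the moment method of \cite{Mellet}. Quadratic forms of this type are studied
in \cite{KW}, and reflecting boundaries in \cite{CMP,BF}. We keep $s$ positive and use the symmetry of $\L$ and a version
of Kac's formula to find the factor $\lambda/\gamma$ in \eqref{main}. The factor $\Theta$ is the probability of escaping
from $B$. The function $H$ is due to Pruitt \cite{Pruitt}. Survival estimates in terms of $H$ are known for symmetric
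L\'evy processes on a half-line \cite{KMR}, and for classes of unimodal processes outside a ball \cite{BGR}. We need them
for flights that cannot cross the ball, with constants independent of the law, and prove them below.

\section{Uniform estimates and the adjoint problem}

The function $H$ is nonincreasing and $r^2H(r)$ is nondecreasing. Moreover
\begin{equation}\label{elem}
 \P(\ell\ge r)\le H(r)\le1\,,\qquad H(1)\le\gamma\le\min\{m,\lambda H(1)\}\,,\qquad\delta\le\Theta\le1\,.
\end{equation}
Let $e$ be a unit vector and $j(t)=\E\cos(t\,\theta\cdot e)$. We have $j(t)=1-t^2/(2d)+O(t^4)$, $|j(t)|<1$ for $t\ne0$, and,
since $d\ge2$, $j(t)=O(|t|^{-1/2})$ at infinity. Hence
\begin{equation}\label{bessel}
 |j(t)|\le(1+ct^2)^{-1/4}\,,\qquad\psi(\xi):=1-\E\cos(\xi\cdot w)\asymp H(1/|\xi|)\,,\qquad
 |1-\psi(\xi)|\le e^{-cH(1/|\xi|)}\,.
\end{equation}
We shall use Esseen's inequality \cite{Esseen}: every random vector $Z$ in $\R^n$ satisfies
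\begin{equation}\label{esseen}
 \sup_y\P(|Z-y|\le r)\le C_nr^n\int_{|\xi|\le1/r}|\E e^{i\xi\cdot Z}|\,d\xi\,.
\end{equation}

\begin{lemma}\label{lem:std}
For $k\ge1$ and $r>0$,
\begin{gather}
 \P\big(\max_{i\le k}|S_i|\ge r\big)\le kH(r)\,,\label{max}\\
 \P(|S_k\cdot e|\le r)\le C(kH(r))^{-1/2}\,,\qquad\sup_y\P(|S_k-y|\le r)\le C(kH(r))^{-d/2}\,.\label{conc}
\end{gather}
If \eqref{hyp} holds and $r\ge1$, the exponent $d/2$ can be replaced by $d/\beta$, with $C=C(d,\beta,c_*)$.
\end{lemma}

\begin{proof}
One of the first $k$ flights has length at least $r$ with probability at most $k\P(\ell\ge r)$. Kolmogorov's inequality for the
centered vectors $w_i\one_{\ell_i<r}$ contributes $kr^{-2}\E[\ell^2;\ell<r]$, which gives \eqref{max}. The other estimates
follow from \eqref{esseen} and \eqref{bessel}, since for $|\xi|\le1/r$ we have $H(1/|\xi|)\ge(r|\xi|)^2H(r)$ and, under
\eqref{hyp}, $H(1/|\xi|)\ge c_*(r|\xi|)^\beta H(r)$.
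\end{proof}

From now on the path is continued after contacts with targets, and the subscript $x$ indicates the starting point. Let
$\tau$ be the smallest $k\ge0$ for which the path through $X_0,\dots,X_k$ meets $B$, and let $W_k$ be the set of points within
distance $1$ of this path. Given the path, it misses all Poisson targets with probability $e^{-|W_k|/\lambda}$. We set
$$
 q_k(x)=\P_x(\tau>k)\,,\quad q_\infty(x)=\P_x(\tau=\infty)\,,\quad a_k=\E e^{-|W_k|/\lambda}\,,\quad
 v(x)=\sum_{k\ge0}\E_x\big[\one_{\tau>k}e^{-|W_k|/\lambda}\big]\,.
$$
For $0<z<1$ let $p=1-z$, and let $\zeta$ be an independent random integer with $\P(\zeta\ge k)=z^k$. Define
$$
 u_z(x)=1-\E_xz^\tau=\P_x(\tau>\zeta)\,,\qquad V_z=\sum_{k\ge0}z^ka_k=\frac1p\,\E e^{-|W_\zeta|/\lambda}\,,\qquad
 V=\sum_{k\ge0}a_k\,.
$$
The same quantities with $2\lambda$ in place of $\lambda$ carry a tilde.

\begin{lemma}\label{lem:red}
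For all $x\in\Omega$, $0<z<1$, and integers $M\ge1$,
\begin{gather}
 c\,m\,v(X_0)\le\E L\le C\,m\,\tilde v(X_0)\,,\label{red1}\\
 q_\infty(x)V_z\le u_z(x)V_z\le v(x)\le\sum_{k<M}q_k(x)+q_M(x)V\,.\label{red2}
\end{gather}
\end{lemma}

\begin{proof}
$\E L$ is the sum over $k\ge0$ and the integral over $r>0$ of the probability that $\ell_{k+1}>r$ and that no target has been met
up to the point $X_k+r\theta_{k+1}$. With $\omega$ the volume of the unit ball in $\R^{d-1}$, the volume swept up to this point lies
between $(|W_k|+\omega r)/2$ and $|W_k|+\omega r$. With probability $1/2$ we have $\theta_{k+1}\cdot X_k\ge0$, and then a flight
starting in $\Omega$ misses $B$. This proves \eqref{red1}, because the monotonicity of $\P(\ell>r)$ implies
$\int_0^\infty\P(\ell>r)e^{-br/\lambda}dr\asymp m$ for $b=\omega$ and $b=\omega/2$.

Discarding the part of the path before $X_\tau$ and using the strong Markov property gives
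$$
 \sum_kz^k\,\E_x\big[\one_{\tau\le k}e^{-|W_k|/\lambda}\big]\le V_z\,\E_xz^\tau\,.
$$
Subtraction from $V_z$ yields the lower bound in \eqref{red2}. Similarly, discarding the part before $X_M$ shows that
the $k$-th term of $v(x)$ is at most $q_M(x)a_{k-M}$ for $k\ge M$.
\end{proof}

The next lemma is where the structure of \eqref{op} enters. Its second statement is a version of Kac's formula for mean
return times \cite{Kac}. We denote by $h_\lambda$ the killing term for the flight length $\min\{\ell,\lambda\}$.

\begin{lemma}\label{lem:adj}
(i) If $\E\ell<\infty$, where the value $\ell=0$ is permitted, then
\begin{equation}\label{cap}
 \E|W_\zeta|\le C\Big(1+\frac{\E\min\{\ell^2,\ell\}}p\Big)\,.
\end{equation}
(ii) For every law of $\ell$, $\ \int_\Omega h_\lambda v\,dx\le C\lambda$.
\end{lemma}

\begin{proof}
(i) The function $f=1-u_z$ equals $1$ on $B$, and $\int_{\R^d}f\,dx=\E|W_\zeta|<\infty$. Also $\int_\Omega h\,dx=\omega\E\ell<\infty$.
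Conditioning on the first flight gives
\begin{equation}\label{adj}
 pf+zh(f-1)-z\L f=0\qquad\mbox{in }\Omega\,.
\end{equation}
The change of variables $(x,w)\mapsto(x+w,-w)$ preserves the measure and the condition $[x,x+w]\subset\Omega$. Thus the bounded
operator $\L$ is symmetric on $L^2(\Omega)$, and \eqref{adj} says that $f$ minimizes the convex functional
$$
 \mathcal E(\varphi)=\int_\Omega\Big(p\varphi^2+zh(1-\varphi)^2+\frac z2\,\E\big[(\varphi(x+w)-\varphi(x))^2\one_{[x,x+w]\subset\Omega}\big]\Big)dx\,.
$$
Testing \eqref{adj} with $f$ and with $1$ shows
$$
 \mathcal E(f)=z\int_\Omega h(1-f)\,dx=p\int_\Omega f\,dx\,.
$$
We compare with a $1$-Lipschitz function $\varphi$, equal to $1$ on $B_2$ and to $0$ outside $B_3$. The three terms of
$\mathcal E(\varphi)$ are bounded by $Cp$, $C\E[\ell;\ell>1]$, and $CH(1)$, respectively. This proves \eqref{cap}.

(ii) Let $Z$ be the set swept during the first flight, $Z^*\subset Z$ the set swept during its final piece of length
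$\min\{\ell_1,\lambda\}$, and $W_k'$ the set swept by the path through $X_1,\dots,X_{k+1}$. Since $|Z^*|\le C\lambda$,
$$
 a_k-a_{k+1}=\E\Big[e^{-|W_k'|/\lambda}\big(1-e^{-|Z\setminus W_k'|/\lambda}\big)\Big]
 \ge\frac c\lambda\,\E\int_{Z^*}\one_{y\notin W_k'}\,e^{-|W_k'|/\lambda}\,dy\,.
$$
With $x=X_1-y$, the condition $y\notin W_k'$ means that the path with the flights $w_2,\dots,w_{k+1}$, started at $x$, avoids $B$.
The condition $y\in Z^*$ means that the reversed first flight, cut at length $\lambda$ and started at $x$, meets $B$. It is independent
of the later flights and has probability $h_\lambda(x)$. Summation over $k$ gives $1\ge(c/\lambda)\int_\Omega h_\lambda v\,dx$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We recall two facts on a real random walk $Y_k$ with independent, identically distributed increments and $Y_0=0$. The first is
the identity of Sparre Andersen \cite[Section XII.7]{Feller},
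\begin{equation}\label{SA}
 \sum_{k\ge0}z^k\,\P(Y_1>0,\dots,Y_k>0)=\exp\Big(\sum_{k\ge1}\frac{z^k}k\,\P(Y_k>0)\Big)\,,\qquad0<z<1\,.
\end{equation}
For symmetric increments without atoms the right hand side is $(1-z)^{-1/2}$, whence the probabilities on the left are comparable to
$(k+1)^{-1/2}$. The second is the inequality of Harris \cite{Harris}: two events which are both increasing in the increments
are nonnegatively correlated.

The central estimates concern the escape from the target just visited.

\begin{lemma}\label{lem:esc}
Let $0<\delta\le1$.

\smallskip\noindent
(i) If $|x|=1+\delta$ and $1\le k\le1/H(1)$, then $q_k(x)\le C(kH(\delta))^{-1/2}$.

\smallskip\noindent
(ii) There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. If $|x|\ge1+\delta$, $N\ge1$, and $F$ is an event with
$\P_x(F\,|\,w_1,\dots,w_N)\le\varepsilon_0$, then
$$
 \P_x(\{\tau>2N\}\setminus F)\ge c\min\{1,(NH(\delta))^{-1/2}\}\,.
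$$
(iii) If \eqref{hyp} holds and $|x|\ge1+\delta$, then $q_\infty(x)\ge c\,\Theta$ with $c=c(d,\beta,c_*)$.
\end{lemma}

\begin{proof}
We compare with the two real random walks
$$
 Y_k=S_k\cdot e\,,\qquad Y_k'=Y_k+2\sum_{i\le k}\min\{\ell_i^2,\ell_i\}\,.
$$
The first one describes the distance to a supporting plane of $B$, and the second one accounts for the curvature. For $r\ge0$ let
$Q_k(r)=\P(Y_i>-r\mbox{ for }1\le i\le k)$, and define $Q_k'(r)$ in the same way with $Y'$. By \eqref{SA}, $Q_k(0)\asymp(k+1)^{-1/2}$.
The proof has four steps.
\medskip

\noindent{\it Step 1:} We show that
\begin{equation}\label{Q0}
 Q_k'(0)\le Ck^{-1/2}\qquad\mbox{for }1\le k\le1/H(1)\,.
\end{equation}
Fix $n\ge1$, condition on $\ell_1,\dots,\ell_n$, and put $R^2=\sum_{i\le n}\ell_i^2$. By \eqref{bessel}, the conditional characteristic
function of $Y_n$ is bounded in modulus by
$$
 \prod_{i\le n}(1+c\ell_i^2t^2)^{-1/4}\le(1+cR^2t^2)^{-1/4}\,.
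$$
By \eqref{esseen}, the event $|Y_n|\le2R^2$ therefore has conditional probability at most $CR^{1/2}$. Since $Y_n$ is symmetric and
$Y_n'\le Y_n+2R^2$, Jensen's inequality gives
$$
 \P(Y_n'>0)\le\tfrac12+C\,\E\min\{R^2,1\}^{1/4}\le\tfrac12+C(nH(1))^{1/4}\,.
$$
We insert this in \eqref{SA} with $z=e^{-1/k}$. Because $\sum_nz^nn^{-3/4}\le Ck^{1/4}$ and $kH(1)\le1$, the right hand side is at most
$C\sqrt k$. The left hand side is at least $kQ_k'(0)/e$, and \eqref{Q0} follows.
\medskip

\noindent{\it Step 2:} By \eqref{conc} there is an integer $1\le M\le C/H(\delta)$ with $\P(Y_M\ge\delta)\ge1/4$. The inequality of Harris gives
$$
 \P(Y_1>0,\dots,Y_M>0,\ Y_M\ge\delta)\ge Q_M(0)/4\ge c\sqrt{H(\delta)}\,.
$$
The same bound holds for $Y'\ge Y$. The Markov property at time $M$ implies
$$
 c\sqrt{H(\delta)}\,Q_k'(\delta)\le Q'_{M+k}(0)\le Q_k'(0)\,,
$$
and likewise for $Q$. Consequently
\begin{equation}\label{Qup}
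 Q_k(\delta)\le C(kH(\delta))^{-1/2}\quad\mbox{for }k\ge1\,,\qquad
 Q_k'(\delta)\le C(kH(\delta))^{-1/2}\quad\mbox{for }1\le k\le1/H(1)\,.
\end{equation}
For $|y|\ge1$ and $\mu=\theta\cdot y/|y|$ we have both $|y+w|\le|y|+\ell\mu+\ell^2/2$ and $|y+w|\le|y|+\ell\mu+2\ell$. By isotropy, the pairs
$(\ell_i,\theta_i\cdot X_{i-1}/|X_{i-1}|)$ are independent copies of $(\ell,\theta\cdot e)$. Hence, before time $\tau$, the positive number
$|X_i|-1$ is bounded by $\delta$ plus a copy of $Y_i'$. Thus $q_k(x)\le Q_k'(\delta)$, which proves (i).
\medskip

\noindent{\it Step 3:} We turn to a lower bound for $Q_N(\delta)$. Call $k\ge0$ a record time if $Y_k<Y_i$ for all $i<k$. By time reversal and
symmetry, this has probability $Q_k(0)$. Let $\mathcal N$ be the number of record times in $[0,M]$, where now
$M=\min\{N,\lfloor1/(8H(\delta))\rfloor\}$. Then $\E\mathcal N\ge c\sqrt{M+1}$. Since the record times form a renewal process,
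$\E\mathcal N^2\le2(\E\mathcal N)^2$. By \eqref{max}, the event $G=\{\max_{i\le M}|S_i|<\delta\}$ has probability at least $7/8$, and the
Cauchy--Schwarz inequality gives $\E[\mathcal N\one_G]\ge\E\mathcal N/2$. Decomposing according to the time of the minimum of $Y$ on $[0,N]$, we find
$$
 Q_N(\delta)=\sum_{k\le N}\P(k\mbox{ is a record time},\,Y_k>-\delta)\,Q_{N-k}(0)\ge Q_N(0)\,\E[\mathcal N\one_G]\ge c\sqrt{\frac{M+1}{N+1}}\,.
$$
Together with \eqref{Qup} this shows $Q_N(\delta)\asymp\min\{1,(NH(\delta))^{-1/2}\}$. In particular,
$Q_{2N}(\delta)\ge2\varepsilon_0Q_N(\delta)$ for some $\varepsilon_0=\varepsilon_0(d)>0$.

Now take $e=x/|x|$. The half-space $\{y\cdot e>1\}$ is convex and disjoint from $B$. Therefore the event $Y_i>-\delta$, $i\le2N$, implies $\tau>2N$.
Its intersection with $F$ has probability at most $\varepsilon_0Q_N(\delta)$. This proves (ii).
\medskip

\noindent{\it Step 4:} Assume \eqref{hyp}, and let the constants depend on $\beta$ and $c_*$. Since $d/\beta>1$, Lemma \ref{lem:std} gives, for every
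starting point $y$, $r\ge1$, and $N\ge1$,
\begin{equation}\label{green}
 \sum_{k\ge0}\P_y(X_k\in B_r)\le\frac C{H(r)}\,,\qquad\sum_{k\ge N}\P_y(X_k\in B_r)\le\frac C{H(r)}\,(NH(r))^{1-d/\beta}\,.
\end{equation}
Let $b\ge2$. A flight from a point $y'$ with $|y'|\ge2$ can meet $B$ only if $\ell\ge|y'|/2$ and $\theta$ lies in a set of measure $C|y'|^{1-d}$.
Hence $h(y')\le C|y'|^{1-d}H(|y'|)$. We sum over the shells $2^ib<|y'|\le2^{i+1}b$, $i\ge0$, using the first bound in \eqref{green}. The probability
that any flight starting outside $B_b$ meets $B$ is then at most $Cb^{1-d}$.

On the other hand, by \eqref{max} a visit of $X_k$ to $B_b$ entails, in expectation, at least $1/(4H(b))$ visits to $B_{2b}$ from that time on.
By the second bound in \eqref{green}, a visit to $B_b$ at a time $k\ge N$ has probability at most $C(NH(b))^{1-d/\beta}$.

Let $F$ be the event that $[X_k,X_{k+1}]$ meets $B$ for some $k\ge2N$. We have shown
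$$
 \P_x(F\,|\,w_1,\dots,w_N)\le Cb^{1-d}+C\big(NH(1)/b^2\big)^{1-d/\beta}\,.
$$
Choosing first $b$ and then $N\le C/H(1)$ large, we make this smaller than $\varepsilon_0$. Since $\{\tau>2N\}\setminus F\subset\{\tau=\infty\}$,
statement (iii) follows from (ii).
\end{proof}

It remains to estimate $V$. We claim that under \eqref{hyp}
\begin{equation}\label{V}
 V\asymp\lambda/\gamma\,.
\end{equation}
If $\gamma>\lambda/4$, the lower bound follows from $V\ge a_0\ge e^{-|B|}$. Otherwise we take $p=2\gamma/\lambda$. Since $\P(\ell>\lambda)\le\gamma/\lambda$,
with probability at least $1/2$ none of the first $\zeta$ flights is longer than $\lambda$. By \eqref{cap} for the length $\ell\one_{\ell\le\lambda}$
and by Markov's inequality, $|W_\zeta|\le C\lambda$ then holds with probability at least $1/4$. Thus $V\ge V_z\ge c/p$.

For the upper bound we use $q_\infty(x)\ge c\min\{|x|-1,1\}$, a consequence of Lemma \ref{lem:esc} (iii) and \eqref{elem}. Given $w$, consider the points
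$$
 x=y+t\theta\,,\qquad|y|=1\,,\quad y\cdot\theta\ge1/2\,,\quad0<t<\min\{\ell,\lambda\}\,.
$$
They satisfy $|x|-1\ge t/2$, and the reversed flight from $x$, cut at length $\lambda$, meets $B$. Therefore
$$
 \int_\Omega h_\lambda q_\infty\,dx\ge c\,\E\int_0^{\min\{\ell,\lambda\}}\min\{t,1\}\,dt\ge c\gamma\,.
$$
Now \eqref{red2} and Lemma \ref{lem:adj} (ii) give $c\gamma V_z\le C\lambda$, and $z\to1$ proves \eqref{V}.

The lower bound in \eqref{main} follows from \eqref{red1}, \eqref{red2}, Lemma \ref{lem:esc} (iii), and \eqref{V}. Next, \eqref{red1}, \eqref{red2} with
$M=\lfloor1/H(1)\rfloor$, and Lemma \ref{lem:esc} (i) give, for every law of $\ell$,
\begin{equation}\label{upper}
 \E L\le C\,m\,\Theta\Big(\frac1{H(1)}+\widetilde V\Big)\,.
\end{equation}
Here $1/H(1)\le\lambda/\gamma$ by \eqref{elem}, and $\widetilde V\le C\lambda/\tilde\gamma\le C\lambda/\gamma$ by \eqref{V}. Theorem \ref{thm2} is proved.

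\section{Proof of Theorem \ref{thm1}}

From now on $\ell$ has the law \eqref{pareto}. We have $H(r)=1$ for $r\le s$, whence $H(\delta)=H(\sigma)$. The formula
$r^2H(r)=2\int_0^rt\,\P(\ell>t)\,dt$ implies
\begin{equation}\label{Hpar}
 (s/r)^\alpha\le H(r)\le\frac2{2-\alpha}\,(s/r)^\alpha\qquad\mbox{for }r\ge s\,,\ \alpha<2\,.
\end{equation}
Thus, for every $\alpha_0<2$, \eqref{hyp} holds for all $\alpha\le\alpha_0$ with $\beta=\alpha_0$ and $c_*=1-\alpha_0/2$.

Only the case $d=2$, with $\alpha$ close to $2$ or larger, needs a new argument. For $\alpha\ge2$ the planar walk is recurrent. Escaping from $B$ and
finding another target are then both impeded, by factors which are unbounded as $\lambda\to\infty$. The following lemma shows that these factors
compensate each other. It uses a smoothed version of the potential kernel of planar random walks \cite{Spitzer}.

\begin{lemma}\label{lem:plane}
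Let $d=2$. There are absolute constants $\alpha_0\in[3/2,2)$ and $c>0$ such that $v(X_0)\ge c\lambda\Theta/H(1)$ for all $\alpha\ge\alpha_0$.
\end{lemma}

\begin{proof}
Let $\alpha\ge3/2$. Since $s^\alpha\le H(1)$,
\begin{equation}\label{mom}
 \E\min\{\ell^2,\ell\}\le3H(1)\,,\qquad\E[\ell\log^2(5+\ell);\,\ell>1]\le CH(1)\,.
\end{equation}
We work with the enlarged target $B_2$. Let $u$ and $W^*_k$ be defined like $u_z$ and $W_k$, with radius $2$ instead of $1$, and let $f=1-u$. The function
$z\mapsto\E|W^*_\zeta|$ is continuous and increases from $|B_2|$ to infinity. We choose $z$ such that
$$
 \int_{\R^2}f\,dx=\E|W_\zeta^*|=D\lambda\,,
$$
with a large constant $D$ to be fixed below. By scaling, \eqref{cap} also holds for $W^*$. With \eqref{mom} it shows that
\begin{equation}\label{psmall}
 p\le CH(1)/D\le1/2
\end{equation}
for large $D$. Until $D$ has been fixed, all constants are independent of it.
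\medskip

\noindent{\it Step 1:} Conditioning on the first flight gives
$$
 \nu(y):=f(y)-z\E f(y+w)=p\one_{B_2}(y)+z\,\E\big[\one_{[y,y+w]\cap B_2\ne\emptyset}\,u(y+w)\big]\ge0\,.
$$
The mass of $\nu$ is $\kappa=pD\lambda$, and $\hat\nu=(p+z\psi)\hat f$. Let $\varphi\ge0$ be a smooth radial function supported in $B$, with integral $1$ and
$\hat\varphi\ge0$. Set $\bar u=\varphi*u$ and
$$
 g(x)=\frac1{(2\pi)^2}\int_{\R^2}\frac{\hat\varphi(\xi)(1-\cos\xi\cdot x)}{p+z\psi(\xi)}\,d\xi\ge0\,.
$$
Since $\bar u(0)=0$, Fourier inversion yields
\begin{equation}\label{rep}
 \bar u(x)=\int_{\R^2}\big(g(x-y)-g(y)\big)\nu(y)\,dy\,.
\end{equation}
By \eqref{bessel}, $\psi(\xi)\ge cH(1)\min\{|\xi|^2,1\}$. Together with $|\cos\xi\cdot(x-y)-\cos\xi\cdot y|\le\min\{2,|\xi||x|\}$ this implies
\begin{equation}\label{log}
 |g(x-y)-g(y)|\le\frac{C\log(2+|x|)}{H(1)}\,,\qquad\bar u(x)\le\frac{C\kappa\log(2+|x|)}{H(1)}\,.
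\end{equation}

\noindent{\it Step 2:} A flight from $y\notin B_3$ which meets $B_2$ satisfies $\ell>1$, $|y|\le\ell+2$, and $y+w\in B_2+[0,w]$. The integral of $u$ over
$B_2+[0,w]$ is at most the integral of $\bar u$ over $B_3+[0,w]$. The latter set has area at most $C\ell$ and lies in $B_{\ell+3}$. Hence \eqref{log} and
\eqref{mom} give
$$
 \int_{\R^2}\log(2+|y|)\,\nu(y)\,dy\le C\kappa+\frac{C\kappa}{H(1)}\,\E[\ell\log^2(5+\ell);\,\ell>1]\le C\kappa\,.
$$
Using \eqref{log} once more, we obtain absolute constants $A$ and $C_1$ with
\begin{equation}\label{tight}
 \int_{B_A}\nu\,dy\ge\frac\kappa2\,,\qquad\int_{\R^2}g\nu\,dy\le\frac{C_1\kappa}{H(1)}\,.
\end{equation}

\noindent{\it Step 3:} Let $b\ge2$, $|x|\ge b$, $\alpha\ge\alpha_0$, and suppose that $p\le H(1)/b^2$. For $1\le r\le b$ we have $p\le H(r)$ and
$r^2H(r)\le H(1)(1+2\int_1^rt^{1-\alpha_0}dt)$. On the circle $|\xi|=1/r$ we have $\hat\varphi\ge\cos1$, and the mean of $1-\cos\xi\cdot x$ is at least $c$
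by \eqref{bessel}. Therefore
$$
 g(x)\ge c\int_1^b\frac{dr}{r^3H(r)}\ge\frac c{H(1)}\int_1^b\frac{dr}{r\,(1+2\int_1^rt^{1-\alpha_0}dt)}\,.
$$
As $\alpha_0\uparrow2$ and $b\uparrow\infty$, the last integral increases to $\int_1^\infty dr/(r(1+2\log r))=\infty$. We fix $\alpha_0$ and $b$ such that
$g(x)\ge2(C_1+1)/H(1)$ for $|x|\ge b$. Then we fix $D$ such that \eqref{psmall} implies $p\le H(1)/b^2$. By \eqref{rep} and \eqref{tight},
$$
 \bar u(x)\ge\kappa/H(1)\qquad\mbox{for }|x|\ge A+b\,.
$$

\noindent{\it Step 4:} A path meeting $B$ still meets $B_2$ after a translation by a vector in $B$. Hence $u_z\ge\bar u$. By \eqref{conc}, the event
$F=\{|X_{2N}|\le A+b\}$ satisfies the assumption of Lemma \ref{lem:esc} (ii) for some $N\le C/H(1)$. Since $z^{2N}\ge c$ by \eqref{psmall},
$$
 u_z(X_0)\ge z^{2N}\,\E\big[\one_{\tau>2N}\,u_z(X_{2N})\big]\ge c\,\Theta\,\kappa/H(1)\,.
$$
Jensen's inequality gives $V_z\ge e^{-D}/p$. The lemma follows from \eqref{red2} and $\kappa=pD\lambda$.
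\end{proof}

By Theorem \ref{thm2}, Lemma \ref{lem:plane}, \eqref{red1}, and $\gamma\ge H(1)$, the lower bound in \eqref{main} holds for all $\alpha>0$, and the upper bound for
$\alpha\le3/2$, with constants depending only on $d$. We evaluate these bounds using
$$
 m=s^\alpha(I_\alpha+J_\alpha-1)\,,\qquad\gamma=H(1)+s^\alpha(J_\alpha-1)\,,\qquad I_\alpha,J_\alpha\ge1\,.
$$
For $\alpha\le3/2$, \eqref{Hpar} gives $\Theta\asymp\sigma^{\alpha/2}$ and $m/\gamma\asymp1+I_\alpha/J_\alpha$. For $\alpha\ge3/2$ we have $m\ge s$ and $\gamma\le3H(1)$.
Since $H$ is nonincreasing in $\alpha$, also $H(r)\le4(s/r)^{3/2}$ for $r\ge s$. Thus
$$
 \frac m\gamma\,\Theta\ge\frac s{3\sqrt{H(1)H(\sigma)}}\ge\frac{\sigma^{3/4}s^{-1/2}}{12}\,.
$$
This proves (i).

If $\sigma>e^{-2}$, then (i) gives $\E L_\alpha\ge c\lambda$ for all $\alpha$ and $\E L_{1/2}\le C\lambda$, which is (ii). So let $\Lambda:=|\log\sigma|\ge2$, and set
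$$
 S=|\log s|\ge\Lambda\,,\quad l=\log\lambda\,,\quad\alpha_*=1-\frac1\Lambda\,,\quad R_\alpha=1+\frac{I_\alpha}{J_\alpha}\,,\quad\Phi_\alpha=\sigma^{\alpha/2}R_\alpha\,.
$$
We have $I_{\alpha_*}\asymp\Lambda$ and $J_{\alpha_*}\ge1+l$, with $J_{\alpha_*}\le e(1+l)$ if $l\le\Lambda$. Hence $\lambda\Phi_{\alpha_*}$ is comparable to the right hand side in (ii).
We compare the other exponents with $\alpha_*$.

For $\alpha_*\le\alpha\le1$ we have $\Phi_\alpha\ge e^{-1/2}\Phi_{\alpha_*}$, because $R_\alpha$ is nondecreasing in $\alpha$.

Let $\alpha=1-b$ with $1/\Lambda\le b<1$, so that $I_\alpha=s^b+(1-s^b)/b$. If $bl\le1$, then $J_\alpha\le eJ_{\alpha_*}$ and $I_{\alpha_*}\le1+\Lambda(1-s^b)\le2b\Lambda I_\alpha$.
If $bl>1$, then $J_{\alpha_*}\ge1/b$ and $I_{\alpha_*}\le1+\Lambda$, whence $R_{\alpha_*}\le3b\Lambda$. In both cases $R_{\alpha_*}\le2e\,b\Lambda R_\alpha$, and
\begin{equation}\label{left}
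 \Phi_{1-b}\ge c\,\frac{e^{b\Lambda/2}}{b\Lambda}\,\Phi_{\alpha_*}\,.
\end{equation}

Let $\alpha=1+b$ with $0<b\le1/2$, and put $E=(e^{bS}-1)/(bS)\le e^{bS}$. Then $I_\alpha=e^{bS}+SE\ge EI_1$ and $J_\alpha\le J_1$, so that $R_\alpha\ge EI_1/J_1$.
Also $J_\alpha\le(1+b)/b$, so that $R_\alpha\ge e^{bS}\ge E$. Adding these two bounds gives $2R_\alpha\ge ER_1$. Since $E$ is increasing in $S$ and $S\ge\Lambda$,
\begin{equation}\label{right}
 \Phi_{1+b}\ge\frac{\sinh(b\Lambda/2)}{b\Lambda}\,\Phi_1\ge c\,\frac{\sinh(b\Lambda/2)}{b\Lambda}\,\Phi_{\alpha_*}\,.
\end{equation}

Finally, let $\alpha\ge3/2$. From (i), $\sigma\ge s$, and $\Phi_1\le\sqrt\sigma\,(2+S)$ we get
\begin{equation}\label{far}
 \E L_\alpha\ge c\,\frac{e^{S/4}}{2+S}\,\lambda\Phi_{\alpha_*}\,.
\end{equation}
The factors in \eqref{left}--\eqref{far} are bounded away from zero, which proves (ii). They tend to infinity as $b\Lambda\to\infty$ and as $S\ge\Lambda\to\infty$,
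respectively. This proves (iii) and completes the proof of Theorem \ref{thm1}.

\section{Discussion}

Theorem \ref{thm1} compares power laws with each other. Studies of composite walks \cite{Benhamou,PJ} have suggested that other strategies can do better.
Our estimates show by how much, and for $d\ge3$ they give the optimum over all flight length distributions.

\begin{proposition}
For $d\ge2$, $\lambda\ge1$, and $0<\delta\le1$ there is a law of $\ell\ge\delta$ with
$$
 \E L\le C\big(\lambda\delta+\sqrt{\lambda\delta}\,\big)\,.
$$
If $d\ge3$, then every law satisfies $\E L\ge c\big(\lambda\delta+\sqrt{\lambda\delta}\,\big)$.
\end{proposition}

\begin{proof}
Let $\eta=\delta/\lambda$. We take $\ell=\delta$ with probability $1-\eta$, and $\P(\ell>r)=\eta\sqrt{\lambda/r}$ for $r\ge\lambda$. Then $H(\delta)=1$,
$\eta\le H(1)\le\delta^2+\eta$, and $m\le2\delta$. Since $|W_k|\ge\omega\max_{i\le k}\ell_i$, we have
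$$
 \tilde a_k\le e^{-\omega t/2}+e^{-k\eta/\sqrt t}\qquad\mbox{for all }t\ge1\,.
$$
The choice $t=(k\eta)^{2/3}$ for $k\eta\ge1$ gives $\widetilde V\le C/\eta$. By \eqref{upper}, $\E L\le C\lambda\sqrt{\delta^2+\eta}$, which is the first claim.

For the second claim we use \eqref{main}. By \eqref{elem}, $m\Theta/\gamma\ge\delta$. Moreover $m\ge\delta H(\delta)$, and therefore, again by \eqref{elem},
$$
 \frac m\gamma\,\Theta\ge\frac m{\sqrt{\lambda\gamma H(\delta)}}\ge\sqrt{\frac m{\lambda H(\delta)}}\ge\sqrt{\frac\delta\lambda}\,.\qedhere
$$
\end{proof}

For $\lambda\ge1/\delta$, the best L\'evy walk needs a mean length of order at least $\lambda\sqrt\delta$, whereas short flights of length $\delta$, interrupted
by rare long ones, need at most $C\lambda\delta$. Thus the inverse square law is asymptotically optimal among power laws, but not among all
isotropic walks with independent flights.

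The efficiency studied here is that of a single search, averaged over the targets. By the law of large numbers it is the long time capture rate
when the other targets are redrawn after each capture. We make no claim about the long time rate in one frozen configuration. For $d=2$ and
$\alpha\ge2$ we have proved only the lower bound in \eqref{main}, which is the part needed for the optimization.

\end{document}
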